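\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}\newcommand{\R}{\mathbb{R}}\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\SLE}{\mathrm{SLE}}\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\eps}{\varepsilon}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\LD}{\mathcal{D}}\newcommand{\LL}{\mathcal{L}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Flow lines of the Gaussian free field with\\ measure-valued boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

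\begin{abstract}
For $\kappa\in[8/3,4)$, we show that $\SLE_\kappa(\underline\rho)$ with any number of force points on one side is the envelope of a $\CLE_\kappa$ and a Poisson point process of Brownian excursions with an explicit intensity. We use this to extend imaginary geometry beyond piecewise constant boundary data. When the data on one side of the starting point is a measure, the flow line exists as a continuous simple curve, is unique in law, and depends continuously and monotonically on the measure.

\smallskip\noindent\textbf{Keywords}: imaginary geometry, Schramm Loewner evolution (SLE), conformal loop ensemble (CLE), Brownian excursion, Gaussian free field (GFF).
\end{abstract}

\tableofcontents

\section{Introduction}

This paper constructs flow lines of the Gaussian free field (GFF) with rough boundary conditions. Miller and Sheffield \cite{MS} built flow lines for piecewise constant boundary data, where they are $\SLE_\kappa(\underline\rho)$ processes with finitely many force points. For level lines ($\kappa=4$), the theory was extended to regulated functions by Powell and Wu \cite{PW}, and to measures on one boundary arc by Lupu and Wu \cite{LuWu}. To our knowledge, no such extension was known for any $\kappa<4$, apart from perturbations that are covered by absolute continuity.

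The idea of \cite{LuWu} is to obtain the curve as the envelope of a CLE and of Brownian excursions, so that its regularity comes from the construction. It is observed there that for $\kappa<4$ this envelope is in general not an $\SLE_\kappa(\underline\rho)$, because it is reversible. We remove this obstruction by adding one term to the intensity of the excursions.

We first fix notation. Throughout, $\kappa\in[8/3,4)$ and
\[
a=4-\kappa,\qquad \lambda=\frac{\pi}{\sqrt\kappa},\qquad \chi=\frac{a}{2\sqrt\kappa},\qquad c=1-\frac{3a^2}{2\kappa}\in[0,1).
\]
A \emph{boundary measure} is a non-negative measure $w$ on $(-\infty,0)$ such that $\hat w(dx):=w(dx)/(1+x^2)$ is finite. We write $w_n\to w$ if $\hat w_n\to\hat w$ weakly on $[-\infty,0]$. We call $w$ \emph{regular} if it has full support and each of its atoms $x$ satisfies
\begin{equation}\label{eq:atom}
\int_{(x,0)}\frac{w(dy)}{y-x}=\infty .
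\end{equation}
Every non-atomic boundary measure with full support is regular, including the singular ones.

Next we describe the construction. Let $n_{x,y}$ be the measure on Brownian excursions from $x$ to $y$ in the upper half-plane $\HH$, with total mass $(x-y)^{-2}$. Set
\begin{equation}\label{eq:Pi}
\Pi_w=\frac1{4\kappa}\iint w(dx)\,w(dy)\,n_{x,y}+\frac{4-\kappa}{2\kappa}\iint_{y<x}w(dx)\,dy\;n_{x,y}.
\end{equation}
Let $\Xi_w$ be a Poisson point process of intensity $\Pi_w$, and take an independent $\CLE_\kappa$ in $\HH$ (empty if $\kappa=8/3$). Remove from $\HH$ the excursions and the loops that they hit, and let $D_w$ be the remaining component adjacent to $(0,\infty)$. The \emph{envelope} is $\zeta_w:=\partial D_w\setminus(0,\infty)$. The first term of \eqref{eq:Pi} is, up to a constant, the intensity used in \cite{LuWu}. The second term vanishes at $\kappa=4$, and it distinguishes $0$ from $\infty$.

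\subsection{Continuity of the envelope}

We compare curves in the uniform spherical distance, modulo reparameterization.

\begin{theorem}\label{thm:cont}
For every boundary measure $w$, the envelope $\zeta_w$ is a continuous curve from $0$ to $\infty$. If $w_n\to w$, then $\zeta_{w_n}\to\zeta_w$ in law. If $w\le w'$, the envelopes can be coupled so that $D_{w'}\subset D_w$.
\end{theorem}

A curve $\eta$ in $\overline\HH$ from $0$ to $\infty$ is \emph{admissible} for $w$ if it is continuous and simple, does not touch $(0,\infty)$, and satisfies $w(\eta\cap\R)=0$. It may touch $(-\infty,0)$.

\begin{proposition}\label{prop:adm}
If $w$ is regular, then $\zeta_w$ is a.s.\ admissible for $w$.
\end{proposition}

Both statements are proved in Section~\ref{sec:env}, by adapting the arguments of \cite{LuWu}.

\subsection{Identification of the envelope with a flow line}

Let $w$ be regular and $\eta$ admissible. Parameterize $\eta$ by half-plane capacity on $[0,T)$, where $T\le\infty$. Let $H_t$ be the unbounded component of $\HH\setminus\eta[0,t]$, let $g_t:H_t\to\HH$ be the Loewner maps, and let $W$ be the driving function. Put $x_t=\min(\eta[0,t]\cap\R)$ and $O_t=g_t(x_t^-)$. By convention, $g_t'(x)=0$ for $x\in[x_t,0)$. The boundary measure at time $t$ is the measure $w_t$ on $(-\infty,W_t)$ given by
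\begin{equation}\label{eq:wt}
\la w_t,\psi\ra=\int_{x<x_t}\psi(g_t(x))\,g_t'(x)\,w(dx)+2\int_{O_t}^{W_t}\psi(v)\,dv .
\end{equation}
With the Poisson kernel $P(z,v)=\Im z/(\pi|z-v|^2)$, set
\begin{equation}\label{eq:ht}
h_t(z)=\lambda-\chi\arg g_t'(z)-\lambda\,\la w_t,P(g_t(z),\cdot)\ra,\qquad z\in H_t .
\end{equation}
Thus $h_0$ has boundary values $\lambda$ on $(0,\infty)$ and $\lambda(1-w)$ on $(-\infty,0)$. In the notation of \cite{MS}, $w$ plays the role of $2+\sum\rho_i$, and $w=0$ is the continuation threshold. We normalize the GFF in $\HH$ to have covariance $\log|(z-\bar z')/(z-z')|$.

\begin{definition}\label{def:flow}
Let $h$ be a GFF in $\HH$ with mean $h_0$, coupled with a random admissible curve $\eta$. We say that $\eta$ is a \emph{flow line} of $h$ if, for every stopping time $\tau<T$ of $\eta$, the conditional law of $h|_{H_\tau}$ given $\eta[0,\tau]$ is that of a GFF in $H_\tau$ with mean $h_\tau$.
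\end{definition}

\begin{theorem}\label{thm:main}
Fix $\kappa\in[8/3,4)$ and a regular boundary measure $w$. For a random admissible curve $\eta$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\eta$ can be coupled with a GFF of mean $h_0$ as a flow line.
\item For a standard Brownian motion $B$, in a filtration to which $\eta$ is adapted,
\begin{equation}\label{eq:sde}
W_t=\sqrt\kappa\,B_t+\frac12\int_{-\infty}^0\big(1-g_t'(x)\big)\big(w(dx)-2\,dx\big),\qquad t<T.
\end{equation}
\item $\eta$ has the law of $\zeta_w$.
\end{enumerate}
In particular, the flow line exists and is unique in law, and the same holds for the admissible solution of \eqref{eq:sde}.
\end{theorem}

Suppose $w=2+\sum_i\rho_i\mathbf 1_{(-\infty,y_i)}$ is a step function, and let $V^i_t$ be the position at time $t$ of the force point started at $y_i$. Then the last term of \eqref{eq:sde} equals $\frac12\sum_i\rho_i(y_i-V^i_t)$, so \eqref{eq:sde} is the usual $\SLE_\kappa(\underline\rho)$ equation. The theorem gives new information in this case too.

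\begin{corollary}\label{cor:rho}
Consider $\SLE_\kappa(\underline\rho)$ with force points $y_N<\dots<y_1\le0^-$ and $\rho_1+\dots+\rho_j>-2$ for all $j$. It has the law of $\zeta_w$ for $w=2+\sum_i\rho_i\mathbf 1_{(-\infty,y_i)}$.
\end{corollary}

\begin{corollary}\label{cor:mono}
The law of the flow line is continuous in the regular measure $w$. The region to its left is stochastically increasing in $w$, and bounded increasing functionals of this region are positively correlated.
\end{corollary}

Corollary~\ref{cor:rho} with a single force point at $0^-$ is the theorem of Werner and Wu \cite{WW}. For $\kappa<4$, the monotonicity in \cite{MS} compares boundary data that differ by a constant. Arbitrary ordered data had been compared for $\kappa=4$ \cite{PW,LuWu}. Even at $\kappa=4$, the results of \cite{PW} do not include uniqueness in law for the driving equation.

The main step is (b)$\Rightarrow$(c), proved in Section~\ref{sec:restr}. We show that every solution of \eqref{eq:sde} satisfies a conformal restriction formula, whose right-hand side is an avoidance probability for $\Xi_w$. For finitely many force points, the underlying local martingale goes back to \cite{LSW} and to Dub\'edat \cite{Dub}, who also studied the resulting multi-point restriction formulas. We add its Poissonian form \eqref{eq:Pi}, its extension to measures, and a second martingale which rules out loss of mass. The passage from a restriction formula to the law of the curve through a loop soup follows \cite{WW}; see also \cite{AB,CG}. The other implications are proved in Section~\ref{sec:flow}.

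We do not treat $\kappa<8/3$ or rough data on both sides, and we do not prove that the curve is determined by the field. These questions are listed in Section~\ref{sec:open}.

\section{Preliminaries}

\subsection{Hulls and Brownian excursions}

A \emph{hull} is a compact set $A=\overline{A\cap\HH}$ with $\HH\setminus A$ simply connected. It is a \emph{right hull} if $A\cap\R\subset(0,\infty)$. Let $\Phi:\HH\setminus A\to\HH$ be conformal with $\Phi(z)-z\to0$ at infinity. For real $x,y$ to the left of $A$, put
\[
K(x,y)=\log\frac{\Phi(x)-\Phi(y)}{x-y},\qquad k=-\partial_x\partial_yK,\qquad \ell=-\frac{\Phi''}{\Phi'} .
\]
By conformal covariance of the excursion measures \cite[Chapter~5]{Law},
\[
n_{x,y}(\text{hit }A)=\frac1{(x-y)^2}-\frac{\Phi'(x)\Phi'(y)}{(\Phi(x)-\Phi(y))^2}=k(x,y).
\]
This kernel is smooth, decays quadratically in each variable, and satisfies $k(x,x)=-S\Phi(x)/6$, where $S$ is the Schwarzian derivative. Integrating gives
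\begin{equation}\label{eq:logder}
-\log\Phi'(x)=\iint_{(-\infty,x)^2}k,\qquad \ell(x)=2\int_{-\infty}^xk(x,y)\,dy .
\end{equation}
Hence, for a right hull $A$,
\begin{equation}\label{eq:PiA}
\Pi_w(\text{hit }A)=\frac1{4\kappa}\Big(\la w\otimes w,k\ra+a\la w,\ell\ra\Big).
\end{equation}

\subsection{Loop soups and CLE}

Let $m(A,A')$ be the Brownian loop measure of the loops in $\HH$ that meet both $A$ and $A'$. It is finite if $A$ is bounded and at positive distance from $A'$. Consider a loop soup in a Jordan domain with intensity $c/2$ times the loop measure (see \cite{Lup} for the factor $1/2$). By \cite{SW}, the outer boundaries of its outermost clusters form a $\CLE_\kappa$. We call the closed regions that they enclose \emph{islands}. Islands are pairwise disjoint, do not touch the boundary, and together contain all loops of the soup. They are locally finite: for each $\eps>0$, only finitely many have spherical diameter above $\eps$.

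\subsection{Loewner chains and flow lines}

If $w$ has full support, an admissible curve contains no real interval. It therefore has a continuous driving function \cite[Proposition~2.12]{LuWu}. If such curves converge uniformly to such a curve, then their capacity parameterizations and driving functions converge locally uniformly \cite[Proposition~4.10]{LuWu}. We write $\sigma_R$ for the first time at which $|\eta|=R$.

For $x<0$, the number $g_t'(x)$ is the probability that a Brownian excursion from $x$ to $\infty$ avoids $\eta[0,t]$. Until $x$ is swallowed, $\partial_tg_t'(x)=-2g_t'(x)/(g_t(x)-W_t)^2$. If $x\notin\eta$, then $g_t'(x)$ decreases continuously to $0$ at the swallowing time. Since $O_t=-\int_{-\infty}^0(1-g_t'(x))\,dx$, equation \eqref{eq:sde} says that
\begin{equation}\label{eq:X}
X_t:=W_t-O_t-I_t=\sqrt\kappa\,B_t,\qquad\text{where}\quad I_t=\frac12\int(1-g_t'(x))\,w(dx).
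\end{equation}
The processes $O$ and $I$ are continuous and monotone. On the open set of times $\{O_t<W_t\}$ we have $dO_t=2\,dt/(O_t-W_t)$. We do not assume that $O$ is absolutely continuous.

We use the following result \cite[Theorems~1.1 and~1.3, Remark~5.3 and Section~7]{MS}.

\begin{theorem}[Miller--Sheffield]\label{thm:MS}
In the setting of Corollary~\ref{cor:rho}, $\SLE_\kappa(\underline\rho)$ is a.s.\ admissible for $w$, and it can be coupled with a GFF of mean $h_0$ as a flow line.
\end{theorem}

\section{Construction and continuity of the envelope}\label{sec:env}

In this section we use a M\"obius map to view $\HH$ as the unit disc $\D$, and we denote by $L$ the arc $[-\infty,0]$. Up to a constant, $\bar n_{x,y}:=(1+x^2)(1+y^2)n_{x,y}$ is the excursion measure of $\D$. We have $\Pi_w=\int\bar n_{x,y}\,\pi_w(dx,dy)$ for a finite measure $\pi_w$ on $L\times L$. Because $\hat w(dx)\,dy$ does not charge the diagonal, $w_n\to w$ implies $\pi_{w_n}\to\pi_w$ weakly.

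\subsection{Proof of Proposition~\ref{prop:adm}}

Let $\mathcal K$ be the union of $\partial\D$, the excursions, and the loops that they hit. Since $\pi_w$ is finite, the excursions are locally finite. Lemma~2.3 of \cite{LuWu} states that attaching a sequence of locally connected continua with diameters tending to $0$ to a locally connected compact set gives a locally connected compact set. Applying it twice shows that $\mathcal K$ is locally connected. By \cite[Lemma~2.4]{LuWu} and Carath\'eodory's theorem, $\zeta_w$ is a continuous curve, for every boundary measure $w$.

Every multiple point of $\zeta_w$ is an atom of $w$. This is the cut point argument of \cite[Lemma~3.3 and Proposition~3.4]{LuWu}. That argument uses only local finiteness and the fact that an excursion can have equal endpoints only at an atom, and both hold for \eqref{eq:Pi}.

An excursion with endpoints on both sides of $x<0$ separates a neighborhood of $x$ from $(0,\infty)$. Counting only the excursions from the second term of \eqref{eq:Pi}, we get
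\[
\PP(x\in\zeta_w)\le\exp\Big(-\frac a{2\kappa}\int_{(x,0)}\frac{w(dy)}{y-x}\Big).
\]
Let $w$ be regular. We claim that \eqref{eq:atom} holds for $w$-a.e.\ $x$. For atoms this is assumed. If the integral is finite at $x$, then $w((x,x+r))/r\to0$ as $r\downarrow0$. A continuous monotone function maps the set where its right derivative vanishes to a Lebesgue null set. So the set of such $x$ is null for the non-atomic part of $w$, which proves the claim.

By Fubini's theorem, $w(\zeta_w\cap\R)=0$ a.s. In particular $\zeta_w$ contains no atom, and so it is simple. It avoids $(0,\infty)$ by construction.\qed

\subsection{Proof of Theorem~\ref{thm:cont}}

Continuity of the curve was shown above. If $w\le w'$, then $\Pi_w\le\Pi_{w'}$, which gives the monotone coupling. Theorem~1.2 of \cite{LuWu} gives convergence for product intensities. We give a short version of its proof for ours.

Let $\D_\delta=\{|z|<1-\delta\}$. The \emph{$\delta$-core} of an excursion is the part between its first and last visits to $\overline{\D_\delta}$. The two remaining parts are its \emph{$\delta$-ends}. An excursion that misses $\overline{\D_\delta}$ counts as one $\delta$-end. We need two facts.

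First, for each $\eps>0$,
\[
\sup_{x,y\in L}\bar n_{x,y}(\text{some $\delta$-end has diameter}\ge\eps)\to0\qquad\text{as }\delta\to0 .
\]
Indeed, the event of having a subarc of diameter at least $\eps$ outside $\D_\delta$ is closed, and it decreases to a null event. Its mass is upper semicontinuous in $(x,y)$, so Dini's theorem applies.

Second, decompose the excursions at their first and last visits, as in \cite[Proposition~2.11]{LuWu}. The $\delta$-cores form a Poisson process whose intensity has density $\int H(x,z)H(y,z')\,\pi_w(dx,dy)$ with respect to a fixed finite measure on paths. Here $z,z'$ are the endpoints of the core and $H$ is the boundary Poisson kernel of $\D\setminus\overline{\D_\delta}$. As $H$ is continuous, the $\delta$-cores of $\Xi_{w_n}$ converge in total variation to those of $\Xi_w$.

By these facts and the Borel--Cantelli lemma, every subsequence has a further subsequence, with numbers $\delta_n,\eps_n\to0$ and a coupling, such that a.s.\ for large $n$:
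\begin{itemize}
\item $\Xi_{w_n}$ and $\Xi_w$ have the same $\delta_n$-cores;
\item all $\delta_n$-ends of both processes have diameter at most $\eps_n$.
\end{itemize}
Use the same CLE throughout, and let $\mathcal K_n$ be the analog of $\mathcal K$ for $w_n$. The loops meeting a given $\D_\delta$ stay in a compact subset of $\D$. Hence $\mathcal K_n\cap\D_\delta=\mathcal K\cap\D_\delta$ for large $n$. Moreover, $\mathcal K_n$ and $\mathcal K$ differ only within distance $o(1)$ of $L$. It follows that $D_{w_n}\to D_w$ in the Carath\'eodory sense.

We next show that the sets $\mathcal K_n$ are uniformly locally connected. Fix $\eps>0$. Choose $\delta$ such that all $\delta$-ends of $\Xi_w$, and all loops not contained in $\D_\delta$, have diameter below $\eps$. For large $n$, the $\delta$-ends of $\Xi_{w_n}$ have diameter below $2\eps$. Choose $\delta'<\delta$ such that the finitely many $\delta$-cores, and all loops meeting them, lie in $\D_{\delta'}$.

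A point of $\mathcal K_n\setminus\D_{\delta'}$ lies on $\partial\D$, on a $\delta$-end, or on a loop meeting a $\delta$-end. So it is joined to $\partial\D$ by a continuum in $\mathcal K_n$ of diameter below $3\eps$. Two such points at distance below $\eps$ are thus joined by a continuum in $\mathcal K_n$ of diameter $O(\eps)$.

Any other two sufficiently close points of $\mathcal K_n$ lie in $\D_{\delta'/2}$. Since $\mathcal K$ is locally connected, they are joined by a continuum in $\mathcal K$ of diameter below $\eps\wedge(\delta'/4)$. This continuum lies in $\D_{\delta'/4}$, where $\mathcal K_n$ and $\mathcal K$ agree.

By \cite[Lemma~2.4]{LuWu}, the complements of the $D_{w_n}$ are also uniformly locally connected. By \cite[Theorem~1.8 and Corollary~2.4]{Pom}, their Riemann maps converge uniformly on $\overline\D$. The preimages of the arc $\partial\D\setminus L$ converge as well, by Schwarz reflection and because the limiting map is constant on no arc. Hence $\zeta_{w_n}\to\zeta_w$ a.s.\ in this coupling.\qed

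\section{A restriction formula for the driving equation}\label{sec:restr}

In this section $w$ is regular and $\eta$ is an admissible solution of \eqref{eq:sde}. We prove the implication (b)$\Rightarrow$(c), through the following formula.

\begin{proposition}\label{prop:restr}
For every right hull $A$,
\begin{equation}\label{eq:restr}
\E\Big[\mathbf 1_{\{\eta\cap A=\emptyset\}}\,e^{\frac c2m(\eta,A)}\Big]=e^{-\Pi_w(\text{\rm hit }A)} .
\end{equation}
\end{proposition}

\subsection{Evolution of the boundary measure}

Write $q(x)=1/(x-W_t)$. For a function $\psi=\psi_t(x)$, put
\[
Q\psi=(\psi-\psi(W_t))\,q,\qquad \LD\psi=\partial_t\psi+2(Q\psi)' ,
\]
where primes denote derivatives in $x$. The next lemma shows that the boundary hits of $\eta$ leave no singular term in the evolution of $w_t$.

\begin{lemma}\label{lem:ito}
Let $\psi$ be adapted, $C^1$ in $t$ and smooth in $x$ on a neighborhood of $\{x\le W_t\}$. Assume that $\psi$, $\partial_t\psi$ and $\psi'$ are $O(x^{-2})$ at $-\infty$, locally uniformly in $t$. Then
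\begin{equation}\label{eq:ito1}
d\la w_t,\psi\ra=2\sqrt\kappa\,\psi(W_t)\,dB_t+\big[\la w_t,\LD\psi\ra-a\,\psi'(W_t)\big]dt .
\end{equation}
If $k$ is a symmetric kernel with these properties in each variable, then
\begin{multline}\label{eq:ito2}
d\la w_t\otimes w_t,k\ra=4\sqrt\kappa\,\la w_t,k(\cdot,W_t)\ra\,dB_t\\
+\big[\la w_t\otimes w_t,\LD_2k\ra-2a\la w_t,\partial_2k(\cdot,W_t)\ra+4\kappa\,k(W_t,W_t)\big]dt ,
\end{multline}
where $\LD_2k=\partial_tk+2\partial_xQ_xk+2\partial_yQ_yk$.
\end{lemma}

\begin{proof}
For $x\notin\eta$, and hence for $w$-a.e.\ $x$, the function $t\mapsto\psi(g_t(x))g_t'(x)$ is absolutely continuous. It vanishes after $x$ is swallowed. Before that time, with $V=g_t(x)$, its derivative is
\[
g_t'(x)\Big[\partial_t\psi(V)+\frac{2\psi'(V)}{V-W}-\frac{2\psi(V)}{(V-W)^2}\Big]=g_t'(x)\,\LD\psi(V)+\psi(W)\,\partial_tg_t'(x).
\]
So the first term of \eqref{eq:wt} has differential $\int\LD\psi(g_t(x))g_t'(x)\,w(dx)\,dt-2\psi(W)\,dI$.

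By It\^o's formula, the second term of \eqref{eq:wt} has differential
\[
2\psi(W)\,dW+\kappa\psi'(W)\,dt-2\psi(O)\,dO+2\int_O^W\partial_t\psi\,dv\,dt .
\]
The process $W-O$ is a continuous semimartingale with quadratic variation $\kappa t$. By the occupation formula, $\{t:O_t=W_t\}$ has zero Lebesgue measure. The function $\psi(W)-\psi(O)$ vanishes on this set, so
\[
2\big(\psi(W)-\psi(O)\big)\,dO=-4\,Q\psi(O)\,dt=\Big[4\int_O^W(Q\psi)'\,dv-4\psi'(W)\Big]dt .
\]
Adding up and using $dW-dO-dI=\sqrt\kappa\,dB$ gives \eqref{eq:ito1}. The same computation in each variable gives \eqref{eq:ito2}, the last term being the covariation of the two factors.
\end{proof}

\subsection{Two local martingales}

Fix a right hull $A$, and consider times before $\eta$ hits $A$. Let $\Phi_t$, $K_t$, $k_t$ and $\ell_t$ be associated with the hull $g_t(A)$. We recall from \cite[Sections~5 and~7]{LSW} and \cite{LaWe} that
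\begin{equation}\label{eq:LSW}
\partial_t\big[\Phi_t(g_t(z))\big]=\frac{2\Phi_t'(W_t)^2}{\Phi_t(g_t(z))-\Phi_t(W_t)},\qquad m(\eta[0,t],A)=-\frac13\int_0^tS\Phi_s(W_s)\,ds .
\end{equation}
Also $\Phi_t\circ g_t=\tilde g_t\circ\Phi_0$, where $\tilde g_t$ is the Loewner map of $\Phi_0(\eta[0,t])$. Define
\[
U_t=\frac1{4\kappa}\Big(\la w_t\otimes w_t,k_t\ra+a\la w_t,\ell_t\ra\Big)\ge0,\qquad M_t=\exp\Big(-U_t+\frac c2\,m(\eta[0,t],A)\Big).
\]
Choose $0<u_1<u_2$ with $A\cap\R\subset(u_1,u_2)$, and let $v_i=\Phi_0(u_i)$. Define
\[
\psi^i_t(x)=\frac{\Phi_t'(x)}{\tilde g_t(v_i)-\Phi_t(x)},\qquad Y_t=\la w_t,\psi^1_t-\psi^2_t\ra+\frac a2\log\frac{\tilde g_t'(v_2)}{\tilde g_t'(v_1)} .
\]

\begin{lemma}\label{lem:mart}
The processes $M$ and $MY$ are local martingales until $\eta$ hits $A$.
\end{lemma}

\begin{proof}
We drop the index $t$. Put
\[
p(x)=\frac{\Phi'(W)}{\Phi(x)-\Phi(W)},\qquad r=p-q=-\partial_2K(\cdot,W).
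\]
Then $r'=k(\cdot,W)$ and $\ell(W)=2r(W)$. Let a dot denote the time derivative along the Loewner flow, so that $\dot\Psi=\partial_t\Psi+2q\Psi'$ for a function of one variable. By definition,
\begin{equation}\label{eq:prim}
\LD(\Psi')=\big(\dot\Psi-2\Psi'(W)\,q\big)' .
\end{equation}
By \eqref{eq:LSW}, $\dot K(x,y)=-2\big(p(x)p(y)-q(x)q(y)\big)$. Using \eqref{eq:prim} in both variables,
\[
\LD_2k=-\partial_x\partial_y\big[\dot K+2r(y)q(x)+2r(x)q(y)\big]=2\,r'(x)\,r'(y).
\]
Next apply \eqref{eq:prim} to $\Psi(x)=-K(x,x)$, whose derivative is $\ell$. This gives $\LD\ell=\big(2r^2+4(r-r(W))q\big)'$. Differentiating $r$ in $W$ gives $\partial_Wr=r^2+2(r-r(W))q-2r(W)r$. Therefore
\[
\LD\ell=2\,\partial_2k(\cdot,W)+2\ell(W)\,r' .
\]

Let $E=\la w_t,r'\ra$, $S=S\Phi(W)$ and $N=(2E+a\ell(W))/(2\sqrt\kappa)$. We insert the above in Lemma~\ref{lem:ito}. The terms containing $\partial_2k$ cancel, and we obtain
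\[
dU=N\,dB+\frac1{4\kappa}\Big[2E^2+2a\,\ell(W)E+4\kappa\,k(W,W)-a^2\ell'(W)\Big]dt .
\]
Now $k(W,W)=-S/6$ and $\ell'(W)=-S-\ell(W)^2/2$. So the drift of $U$ equals
\[
\frac{N^2}2+\frac{3a^2-2\kappa}{12\kappa}\,S=\frac{N^2}2-\frac c6\,S .
\]
Together with \eqref{eq:LSW}, this gives $dM=-NM\,dB$.

For $Y$, apply \eqref{eq:prim} to $\Psi=-\log(\tilde g(v_i)-\Phi)$, whose derivative is $\psi^i$. We find $\dot\Psi=2\psi^i(W)p$, and hence $\LD\psi^i=2\psi^i(W)r'$. Moreover,
\[
(\psi^i)'(W)=-\ell(W)\psi^i(W)+\psi^i(W)^2,\qquad \partial_t\log\tilde g'(v_i)=-2\psi^i(W)^2 .
\]
Lemma~\ref{lem:ito} applies to $\psi^1-\psi^2$, which is $O(x^{-2})$. The squares cancel, leaving
\[
dY=2\sqrt\kappa\,\big(\psi^1(W)-\psi^2(W)\big)\,(dB+N\,dt).
\]
Since $dM=-NM\,dB$, the product $MY$ has no drift.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:restr}}

Let $\tau_n$ be the first time at which $\eta$ is within distance $1/n$ of $A$, with $\tau_n=T$ if there is none. For large $n$, the local martingale $M$ is bounded before $\tau_n$, because $U\ge0$ and the loop mass is bounded. Hence
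\begin{equation}\label{eq:stop}
M_0=\E\big[M_{\tau_n};\,\tau_n<T\big]+\E\Big[\lim_{t\uparrow T}M_t;\,\tau_n=T\Big].
\end{equation}
By \eqref{eq:PiA}, $M_0$ is the right-hand side of \eqref{eq:restr}. We treat the two terms in turn.

\emph{The first term tends to $0$.} We have $\psi^1\ge\psi^2$. By the mirror image of \eqref{eq:logder},
\[
Y_t\ge\frac a2\iint_{(v_1,v_2)^2}n_{x,y}\big(\text{hit }\Phi_0(\eta[0,t])\big)\,dx\,dy\ge0 .
\]
The limit points of $\Phi_0(z)$ as $z\to A$ form a compact subset $J$ of $(v_1,v_2)$. On $\{\tau_n<T\}$, the curve $\Phi_0(\eta[0,\tau_n])$ comes within a deterministic distance $\delta_n\to0$ of some point of $J$. It therefore crosses at least a constant times $\log(1/\delta_n)$ disjoint dyadic half-annuli around that point, all with their real sides in $(v_1,v_2)$.

In each half-annulus, consider the excursions that stay inside it and join its two real sides. They all hit the curve, and their mass does not depend on the scale. Since $a>0$, we get $Y_{\tau_n}\ge\theta_n$ for a deterministic sequence $\theta_n\to\infty$. The non-negative local martingale $MY$ is a supermartingale, so
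\[
\E[M_{\tau_n};\,\tau_n<T]\le M_0Y_0/\theta_n\to0 .
\]

\emph{The second term.} We claim that $U_{\sigma_R}\to0$ as $R\to\infty$ on the event $\{\eta\cap A=\emptyset\}$. Let $D$ be the domain to the right of $\eta$, and fix $z_0\in D$. Let $\varphi_R$ be the composition of $g_{\sigma_R}$ with the real affine map for which $\varphi_R(z_0)=i$. Let $w^R$ be the boundary measure and $b_R$ the image of the tip in these coordinates. The value of $U_{\sigma_R}$ is unchanged by this change of coordinates.

For large $R$, a path in $H_{\sigma_R}$ from $z_0$ to $(-\infty,0)$, or to the left side of the curve, must reach $\{|z|=R\}$. So the harmonic measure of $(-\infty,b_R)$ seen from $i$ tends to $0$, which means $b_R\to-\infty$. For the same reason, the Poisson kernel of $H_{\sigma_R}$ at $(z_0,x)$ tends to $0$ for $w$-a.e.\ $x$. This kernel is at most $P(z_0,x)$. By dominated convergence,
\[
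\int w^R(dv)/(1+v^2)\to0 .
\]
By the kernel theorem and Schwarz reflection, $\varphi_R$ converges locally uniformly on $D\cup(0,\infty)$. So the hulls $\varphi_R(A)$ stay in a fixed half-disc. Comparison with this half-disc gives $k(x,y)\le C/(x^2y^2)$ for $x,y<b_R$. With \eqref{eq:logder}, this proves the claim.

Thus $\lim_{t\uparrow T}M_t=e^{\frac c2m(\eta,A)}$ a.s.\ on $\{\tau_n=T\}$. These events increase to $\{\eta\cap A=\emptyset\}$, and \eqref{eq:restr} follows from \eqref{eq:stop}.\qed

\subsection{From the restriction formula to the envelope}

Let $A$ be a right hull, and let $\LL$ be a loop soup in $\HH$ of intensity $c/2$, independent of $\eta$. Add to $A$ the islands that meet it, fill in the holes, and call the result $\tilde A$. By local finiteness, $\tilde A$ is a right hull. The envelope avoids $A$ exactly when no excursion hits $\tilde A$. Hence
\begin{equation}\label{eq:avoid}
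\PP(\zeta_w\cap A=\emptyset)=\E\big[e^{-\Pi_w(\text{hit }\tilde A)}\big].
\end{equation}
The next lemma is the mechanism behind \cite{WW}. We include its proof.

\begin{lemma}\label{lem:soup}
For every deterministic admissible curve $\gamma$,
\[
\E\Big[\mathbf 1_{\{\gamma\cap\tilde A=\emptyset\}}\,e^{\frac c2m(\gamma,\tilde A)}\Big]=\mathbf 1_{\{\gamma\cap A=\emptyset\}} .
\]
\end{lemma}

\begin{proof}
We may assume that $\gamma\cap A=\emptyset$. Let $D$ be the Jordan domain to the right of $\gamma$. Let $\LL'$ be the set of loops contained in $D$, and $\LL''$ the set of loops meeting $\gamma$. These are independent, and $\LL'$ is a loop soup in $D$. Build $A'$ from $A$ and $\LL'$ in the way that $\tilde A$ was built from $A$ and $\LL$. Then $A'\subset\tilde A$, and $A'$ is at positive distance from $\gamma$.

We claim that $\tilde A\cap\gamma=\emptyset$ if and only if no loop of $\LL''$ meets $A'$, and that $\tilde A=A'$ in this case.

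Any loop meeting $\tilde A$ is contained in $\tilde A$. This gives the ``only if'' part. Conversely, suppose that no loop of $\LL''$ meets $A'$. Let $F$ be the union of $\HH\setminus D$, the loops of $\LL''$, and the islands of $\LL'$ that those loops meet. Each of these pieces is disjoint from $A$. By local finiteness, $F$ is at positive distance from $A$. Every cluster of $\LL$ either lies in $F$ or is a cluster of $\LL'$. So the islands of $\LL$ that meet $A$ are islands of $\LL'$, and $\tilde A=A'$.

Given $\LL'$, the event in the claim has probability $e^{-\frac c2m(\gamma,A')}$. This cancels the exponential weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (b)$\Rightarrow$(c)]
Apply Proposition~\ref{prop:restr} to $\tilde A$ and average over $\LL$. By Fubini's theorem, Lemma~\ref{lem:soup} and \eqref{eq:avoid},
\[
\PP(\eta\cap A=\emptyset)=\E\big[e^{-\Pi_w(\text{hit }\tilde A)}\big]=\PP(\zeta_w\cap A=\emptyset).
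\]
As $A$ ranges over right hulls, these events form a $\pi$-system. It determines the law of the domain to the right of the curve, and hence the law of the simple curve itself.
\end{proof}

\section{Identification with flow lines of the GFF}\label{sec:flow}

Let $G_t$ be the Green's function of $H_t$. For a test function $\phi$ supported in $H_t$, put $\mathcal E_t(\phi)=\iint G_t(z,z')\phi(z)\phi(z')\,dz\,dz'$.

\subsection{Proof of Theorem~\ref{thm:main}, (a)$\Rightarrow$(b)}

Fix $R$, take $y>R+1$, and write $s=t\wedge\sigma_R$. Let $\phi$ be a radially symmetric probability density on the disc of radius $1$ around $iy$. Given $\eta[0,s]$, the variable $(h,\phi)$ has mean $h_s(iy)$ and variance $\mathcal E_s(\phi)$. By the mean value property, $\mathcal E_0(\phi)-\mathcal E_s(\phi)=(G_0-G_s)(iy,iy)$. Hence
\[
h_s(iy)-h_0(iy)\qquad\text{and}\qquad\big(h_s(iy)-h_0(iy)\big)^2-(G_0-G_s)(iy,iy)
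\]
are martingales in $t$, for the filtration of $\eta$.

We let $y\to\infty$. By \eqref{eq:ht},
\[
h_s(z)-\lambda=-\chi\arg g_s'(z)+\frac1{\sqrt\kappa}\int\Im\frac1{g_s(z)-v}\,w_s(dv).
\]
The hull at time $s$ has radius at most $R$, and $g_s(z)=z+2s/z+O(|z|^{-2})$. For $z=iy$ and $x<0$,
\[
z\Big(\frac{g_s'(x)}{g_s(z)-g_s(x)}-\frac1{z-x}\Big)\longrightarrow g_s'(x)-1 ,
\]
where the first fraction is $0$ if $x$ is swallowed. For large $y$ the left-hand side is bounded by $C_R/(1+x^2)$. The interval $(O_s,W_s)$ contributes the mass $2(W_s-O_s)$. With $X$ as in \eqref{eq:X}, we obtain
\[
y\big(h_s(iy)-h_0(iy)\big)\to-\frac2{\sqrt\kappa}X_s,\qquad y^2(G_0-G_s)(iy,iy)\to4s .
\]
Both convergences are bounded by constants depending only on $R$ and $w$. So $X_s$ and $X_s^2-\kappa s$ are continuous martingales, for every $R$. By L\'evy's theorem, $X=\sqrt\kappa B$ on $[0,T)$ for a Brownian motion $B$.\qed

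\medskip
Theorem~\ref{thm:MS} and the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) now prove Corollary~\ref{cor:rho}.

\subsection{Proof of Theorem~\ref{thm:main}, (c)$\Rightarrow$(a)}

Choose positive step functions $w_n\to w$. Let $\eta^n$ be the flow line of a GFF $h^n$ with the corresponding mean, given by Theorem~\ref{thm:MS}. We mark all associated objects with the superscript $n$. By Corollary~\ref{cor:rho} and Theorem~\ref{thm:cont}, $\eta^n\to\zeta_w$ in law. The means $h^n_0$ converge locally uniformly to $h_0$.

Passing to a subsequence and using Skorokhod's representation, we may assume that $(h^n,\eta^n)\to(h,\eta)$ a.s. Here $h$ is a GFF with mean $h_0$, and $\eta$ has the law of $\zeta_w$. By Proposition~\ref{prop:adm}, $\eta$ is admissible. So the capacity parameterizations and the driving functions converge as well.

Fix $t$. For all but countably many $R$, the times $\tau_n=t\wedge\sigma_R^n$ converge a.s.\ to $\tau=t\wedge\sigma_R$. We claim that $h^n_{\tau_n}\to h_\tau$ locally uniformly in $H_\tau$.

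The maps $g^n_{\tau_n}$ and their derivatives converge locally uniformly on $H_\tau\cup(-\infty,x_\tau)$. Now let $x\in(x_\tau,0)$. For each small $\eps>0$ and large $n$, the curve $\eta^n[0,\tau_n]$ together with the half-disc of radius $\eps$ around $x_\tau$ separates $x$ from $\infty$. An excursion from $x$ to $\infty$ hits this half-disc with probability $O(\eps^2/|x-x_\tau|^2)$. Hence $(g^n_{\tau_n})'\to0$ locally uniformly on $(x_\tau,0)$. In particular $O^n_{\tau_n}\to O_\tau$, by dominated convergence.

It remains to treat the contribution of the first term of \eqref{eq:wt} to \eqref{eq:ht}. Its integrand is the Poisson kernel of $H^n_{\tau_n}$ at $(z,x)$, which is at most $P(z,x)=O(1/(1+x^2))$. We have just seen that it converges locally uniformly in $x$ away from $-\infty$, $x_\tau$ and $0$. The measure $\hat w$ charges none of these three points. Since $\hat w_n\to\hat w$ weakly, the claim follows.

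Let $\phi$ be a smooth test function with compact support in $\HH$. Set $\Im g_\tau=0$ outside $H_\tau$. The quantity $\min_{\operatorname{supp}\phi}\Im g_\tau$ depends continuously on the stopped driving function, and it is positive exactly when $\operatorname{supp}\phi\subset H_\tau$. Let $F$ be a bounded continuous functional of the stopped curve, multiplied by a bounded continuous function of this quantity that vanishes near $0$. The flow line property of $\eta^n$ gives
\[
\E\big[F^n\,e^{i(h^n,\phi)}\big]=\E\big[F^n\,e^{i(h^n_{\tau_n},\phi)-\mathcal E^n_{\tau_n}(\phi)/2}\big].
\]
By bounded convergence, the same identity holds for $(h,\eta)$. This identifies the conditional law of $h|_{H_\tau}$ given $\eta[0,\tau]$, for the times $\tau=t\wedge\sigma_R$.

A general stopping time $\tau<T$ is a decreasing limit of dyadic stopping times. On the event $\{\operatorname{supp}\phi\subset H_\tau\}$, the quantities $(h_t,\phi)$ and $\mathcal E_t(\phi)$ are continuous in $t$ at $\tau$. So the identity extends to $\tau$, and $\eta$ is a flow line of $h$.\qed

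\begin{proof}[Proof of Corollary~\ref{cor:mono}]
Continuity and monotonicity follow from Theorems~\ref{thm:cont} and~\ref{thm:main}. The region to the left of $\zeta_w$ is an increasing function of two independent Poisson processes, namely $\Xi_w$ and the loop soup. Positive correlation is then the Harris--FKG inequality for Poisson processes.
\end{proof}

\section{Some open questions}\label{sec:open}

\begin{enumerate}
\item Is the flow line in Theorem~\ref{thm:main} a measurable function of the field? This is known for step functions \cite{MS}, and for level lines \cite{PW,LuWu}.
\item Does Theorem~\ref{thm:main}, without item (c), hold for $\kappa<8/3$? The computations of Lemma~\ref{lem:mart} remain valid. However $c<0$ in this range, so there is no loop soup with which to build the curve or to invert \eqref{eq:restr}.
\item Can the boundary data be a measure on both sides of the starting point? The curve may then touch $(0,\infty)$, and avoidance of right hulls no longer describes it.
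\item What happens at an atom that violates \eqref{eq:atom}? Theorem~\ref{thm:cont} still gives a limiting curve, but Definition~\ref{def:flow} does not say what becomes of the atom if the curve hits it.
\end{enumerate}

\begin{thebibliography}{LuWu}
\bibitem[AB]{AB} J.~Aru and P.~Bordereau. SLE and its partition function in multiply connected domains via the Gaussian free field and restriction measures. arXiv:2405.20148.
\bibitem[CG]{CG} G.~Cai and Y.~Gao. Uniqueness of generalized conformal restriction measures and Malliavin--Kontsevich--Suhov measures for $c\in(0,1]$. arXiv:2502.05890.
\bibitem[Dub]{Dub} J.~Dub\'edat. $\SLE(\kappa,\rho)$ martingales and duality. \emph{Ann. Probab.} 33, 2005.
\bibitem[Law]{Law} G.~F. Lawler. \emph{Conformally invariant processes in the plane}. AMS, 2005.
\bibitem[LSW]{LSW} G.~F. Lawler, O.~Schramm and W.~Werner. Conformal restriction: the chordal case. \emph{J. Amer. Math. Soc.} 16, 2003.
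\bibitem[LaWe]{LaWe} G.~F. Lawler and W.~Werner. The Brownian loop soup. \emph{Probab. Theory Related Fields} 128, 2004.
\bibitem[Lup]{Lup} T.~Lupu. Convergence of the two-dimensional random walk loop-soup clusters to CLE. arXiv:1502.06827.
\bibitem[LuWu]{LuWu} T.~Lupu and H.~Wu. A level line of the Gaussian free field with measure-valued boundary conditions. arXiv:2106.15169.
\bibitem[MS]{MS} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164, 2016.
\bibitem[Pom]{Pom} C.~Pommerenke. \emph{Boundary behaviour of conformal maps}. Springer, 1992.
\bibitem[PW]{PW} E.~Powell and H.~Wu. Level lines of the Gaussian free field with general boundary data. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.
\bibitem[SW]{SW} S.~Sheffield and W.~Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. \emph{Ann. of Math.} 176, 2012.
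\bibitem[WW]{WW} W.~Werner and H.~Wu. From $\CLE(\kappa)$ to $\SLE(\kappa,\rho)$'s. \emph{Electron. J. Probab.} 18, 2013.
\end{thebibliography}

\end{document}
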